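\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbf A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Hom}{{\mathcal H}om}
\newcommand{\Ext}{{\mathcal E}xt}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The six operations are primitive recursive]
{The six operations on \'etale sheaves are primitive recursive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a primitive recursive algorithm, uniform in the characteristic, for the derived direct image of a constructible \'etale sheaf by an arbitrary morphism of varieties, proper or not. With coefficients in ${\mathbf F}_\ell$, we obtain all six operations on quasi-projective varieties, as well as intersection cohomology. In particular, \'etale cohomology is primitive recursive, which settles a question left open by Madore and Orgogozo.
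\end{abstract}

\maketitle

Let $X$ be a variety over an algebraically closed field $k$ and let $m$ be an integer invertible in $k$. The groups $H^q(X,{\mathbf Z}/m{\mathbf Z})$ are finite, and one would like to compute them from equations for $X$. In characteristic $0$, this was done by Poonen, Testa and van Luijk \cite{PTvL}. In arbitrary characteristic, Madore and Orgogozo \cite{MO} proved that \'etale cohomology is computable, as are the higher direct images by proper morphisms. Their algorithms contain unbounded searches and come with no bound on the running time. The existence of a primitive recursive algorithm was left open. Explicit bounds have since been obtained for curves \cite{Jin}, \cite{Le}.

For a morphism which is not proper, for instance an open immersion, the stalks of the higher direct images are no longer the cohomology groups of the fibers. In positive characteristic and arbitrary dimension, we know of no earlier algorithm for these sheaves, of any complexity. The quantitative sheaf theory of \cite{QST} bounds the Betti numbers of the $\ell$-adic complexes produced by the six operations, but does not construct the complexes.

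We solve both problems. Given any morphism $f\colon X\to S$ of varieties and a bounded complex $\F$ of constructible sheaves, we construct a bounded complex of constructible sheaves representing $Rf_*\F$. The number of steps is bounded by a primitive recursive function of the size of the input, independent of $k$ and of its characteristic. The other operations are treated in the same way (Theorem \ref{thmsix}). We deduce algorithms for cohomology and for intersection cohomology (Corollary \ref{corH}). The bounds are very large, and we do not claim that they are elementary.

The main point is to construct a finite surjection $X'\to X$ which kills the higher direct images of the constant sheaf (Theorem \ref{thmkill}). It is known that finite surjections kill \'etale cohomology, see \cite{Bh}, but the usual proof starts from a cocycle representing the class to be killed. Our construction uses only the equations of $f$.

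The construction combines three known ideas. The first is to fiber an affine space in curves along which a given sheaf does not degenerate at infinity. It was used by Nori \cite{No} in characteristic $0$ to efface cohomology, and by Achinger \cite{Ach} and Barrett \cite{Bar} in positive characteristic. We use curves of high degree in place of their affine lines, so that Hensel's lemma suffices to control the wild ramification. The second is to kill the cohomology of a family of curves by abelian coverings and to proceed by induction on the base, as in \cite{Bei}. The third is Deligne's reduction to a complex with finite support \cite{TF}. We will not need to locate this support.

In Section 1, we fix the model of computation. The fibration is constructed in Section 2. We kill the cohomology groups in Section 3 and the higher direct images in Section 4. In Section 5, we describe constructible sheaves by finite data and compute the underived operations. Section 6 contains the homological algebra which turns the killing of higher derived functors into a complex representing the derived functor. The main theorem is proved in Section 7.

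\section{Effective constructions}

Throughout the article, $k$ is an algebraically closed field, $m\geqq 2$ is invertible in $k$ and $\Lambda={\mathbf Z}/m{\mathbf Z}$.A variety is a reduced separated scheme of finite type over $k$. It is given by equations for finitely many affine charts and for their gluing. Fiber products of varieties are given their reduced structure. A point means a closed point unless we say otherwise.

A sheaf means an \'etale sheaf of $\Lambda$-modules. Since the support of a section is closed, a sheaf is $0$ if its stalks at closed points are $0$.

\begin{df}\label{dfeff}
We consider programs operating on integers and on elements of $k$. The steps allowed on elements of $k$ are the field operations, the test for zero, and the choice of a root of a non-constant polynomial in one variable. The output is required to be correct for all choices. The size of an input is the length of its description, where integers such as $m$ and the degrees are written in unary.

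We say that a construction is {\em effective} if it is carried out by a program in a number of steps bounded by a primitive recursive function of the size of the input, the program and the function being independent of $k$.
\end{df}

Effective constructions are stable under composition, and under loops for which a bound on the number of iterations is computed effectively in advance.

If $k$ is $\overline{\mathbf Q}$, $\overline{\mathbf F}_p$ or the algebraic closure of an explicitly presented finitely generated field, each allowed step is primitive recursive \cite[Chapter 19]{FJ}. An effective construction is then a primitive recursive function in the ordinary sense.

\begin{lm}\label{lmeff}
{\rm 1.}
The following are effective: Gr\"obner bases and the usual operations on ideals and modules of finite type; radicals and irreducible components; factorization of polynomials over finitely generated extensions of $k$; elimination of quantifiers; the choice of a point in a nonempty constructible set.

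{\rm 2.}
Suppose that a property of a point of $k^r$ can be decided effectively. Then one can effectively find a point having the property, or conclude that there is none.

{\rm 3.}
The normalization of an integral variety in a finite extension of its function field is effective.

{\rm 4.}
Let $K$ be a finitely generated extension of $k$. An effective construction over an algebraic closure $\overline K$ can be carried out effectively over $k$. One obtains at the same time a finite extension of $K$ over which the output is defined.
\end{lm}

\begin{proof}
1. These are standard; see \cite{Du}, \cite{Se}, \cite{He} and \cite[Chapter 19]{FJ}.

2. Since the number of steps is bounded, we can list the possible sequences of outcomes of the tests. Each sequence leading to acceptance defines a system of equations and inequations in the point and the intermediate values. It suffices to apply 1 to these systems.

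3. We may assume that the variety is affine. By adjoining integral generators of the extension, we are reduced to normalizing a domain $B$ of finite type in its fraction field $L$.

By 2, we find a polynomial subring $R\subset B$ such that $B$ is finite over $R$ and $L$ is separable over the fraction field of $R$, say of degree $r$. We also find a primitive element $\theta\in B$. Let $\delta$ be its discriminant. The normalization lies between $R[\theta]$ and $\delta^{-1}R[\theta]$.

We replace $B$ by its bidual over $R$. We then replace it repeatedly by the bidual of $(J:J)$, where $J$ is the radical of $\delta B$. By the Grauert--Remmert criterion (see \cite{dJ}), this leaves $B$ unchanged if and only if $B$ is normal. A reflexive module is determined in codimension $1$. Hence there are at most $r\deg\delta$ changes.

4. We keep a presentation of the extension of $K$ generated by the elements met so far. By 1, each step over $\overline K$ updates this presentation effectively.
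\end{proof}

\begin{lm}\label{lmcurve}
Let $C$ be a connected smooth affine curve. One can effectively construct a connected finite \'etale scheme $C'$ over $C$ on which every $\Lambda$-torsor over $C$ becomes trivial.
\end{lm}

\begin{proof}
We identify $\Lambda$ with $\mu_m$. Let $\gamma$ be the genus of the smooth completion of $C$. Let $s$ be the number of points at infinity and let $P$ be one of them.

A torsor is obtained by extracting an $m$-th root of a rational function $g$ whose divisor on $C$ is divisible by $m$. On the completion, write ${\rm div}\,g=mD+E$, where $E$ is supported at infinity and has coefficients in $[0,m-1]$. Then $\deg D\geqq -s$, and $D+(\gamma+s)P$ is linearly equivalent to an effective divisor. After multiplying $g$ by an $m$-th power, we may therefore assume that $g$ lies in
\[
V=H^0\bigl({\mathcal O}(m(\gamma+s)P)\bigr).
\]
The completion and the space $V$ are computed by Lemma \ref{lmeff}.

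Start with $L=k(C)$. By Lemma \ref{lmeff}.2, we search for a nonzero $g\in V$ whose divisor on $C$ is divisible by $m$ and which has no $m$-th root in $L$. If there is one, we adjoin a root to $L$ and repeat. Each round uses a new element of $H^1(C,\mu_m)$, so there are at most $m^{2\gamma+s}$ rounds. Let $C'$ be the normalization of $C$ in the final field $L$.
\end{proof}

\section{A fibration in curves}

For an affine morphism with fibers of dimension $1$, the higher direct images need not vanish in degrees $\geqq 2$. We make them vanish by choosing the fibers tangent to each other to a high order at infinity.

\begin{pr}\label{prfib}
Let $X$ be an integral normal affine variety of dimension $n\geqq 1$ and put $Y=\A^{n-1}$. One can effectively construct a finite morphism $(h,t)\colon X\to Y\times\A^1$ such that $R^qh_*\Lambda=0$ for $q\geqq 2$.
\end{pr}

\begin{proof}
By Lemma \ref{lmeff}.2, we find a finite generically \'etale morphism $\nu\colon X\to\A^n$ and a regular function on $X$ generating $k(X)$ over $k(x_1,\ldots,x_n)$. Let
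\[
P=T^r+c_1T^{r-1}+\cdots+c_r\in k[x_1,\ldots,x_n][T]
\]
be its minimal polynomial and $\delta\neq0$ the discriminant. Where $\delta$ is invertible, $X$ is the \'etale covering defined by $P$. We put $\F=\nu_*\Lambda$.

Take an integer $e\geqq0$ such that $\deg c_i\leqq ei$ for every $i$. In the coordinates $u=1/x_n$ and $z_i=x_i/x_n$ for $1\leqq i\leqq n-1$, define a monic polynomial
\[
Q(z,u,T)=u^{er}P(z/u,1/u,T/u^e)\in k[z,u][T].
\]
Write its discriminant as $u^\mu\Delta(z,u)$ with $\Delta(z,0)\neq0$, and put $d=2\mu+1$.

Choose subsets $A_1,\ldots,A_{n-1}$ of $k$, each with $d$ elements, such that $\Delta(a,0)\neq0$ for every $a\in\prod_iA_i$. This is a nonempty open condition. Define $\pi\colon\A^n\to Y$ by
\[
y_i=\prod_{\alpha\in A_i}(x_i-\alpha x_n),
\]
and put $h=\pi\circ\nu$ and $t=x_n\circ\nu$. Since $y_i$ is monic in $x_i$, the morphism $(h,t)$ is finite. It remains to show that $R^q\pi_*\F=0$ for $q\geqq2$.

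Let $W\subset{\mathbf P}^n\times Y$ be the closed subscheme defined by
\[
\prod_{\alpha\in A_i}(x_i-\alpha x_n)=y_ix_0^d\qquad(1\leqq i\leqq n-1).
\]
It is proper over $Y$, and the graph of $\pi$ defines an open immersion $j\colon\A^n\to W$ with complement $\{x_0=0\}$. On this complement, $x_n$ does not vanish. Hence its points are of the form $w=(z,u,y)=(a,0,y)$ with $a\in\prod_iA_i$.

Near such a point, $W$ is defined by the equations $\prod_{\alpha\in A_i}(z_i-\alpha)=y_iu^d$. Thus $(u,y)\colon W\to\A^1\times Y$ is \'etale at $w$. In the henselization $R$ of ${\mathcal O}_{W,w}$, we have
\begin{equation}\label{eqcong}
z_i\equiv a_i\pmod{u^d}.
\end{equation}
Since $\Delta$ is a unit of $R$, the sheaf $\F$ is locally constant on $\Spec R[1/u]$.

Let $O$ be the henselization of $k[u]$ at the origin. We claim that the restriction of $\F$ to $\Spec R[1/u]$ is the pull-back of a sheaf on $\Spec O[1/u]$.

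The discriminant of $Q_0=Q(a,u,T)\in O[T]$ is $u^\mu$ times a unit. Let $O'$ be the normalization of $O$ in a splitting field of $Q_0$, and let $\theta_1,\ldots,\theta_r\in O'$ be the roots. The ring $R'=R\otimes_OO'$ is the henselization of a smooth $O'$-scheme at a closed point. In particular, it is a domain. Let ${\mathfrak m}$ be its maximal ideal.

The element $b_i=Q_0'(\theta_i)$ divides $u^\mu$. By (\ref{eqcong}), the polynomial $Q\in R'[T]$ satisfies
\[
Q(\theta_i)\in u^{2\mu+1}R'\subset b_i^2{\mathfrak m},
\qquad
Q'(\theta_i)\in b_i(1+{\mathfrak m}).
\]
By Hensel's lemma, $Q$ has a root $\widetilde\theta_i\in\theta_i+b_i{\mathfrak m}$. For $i\neq i'$, the difference $\theta_i-\theta_{i'}$ divides $b_i$ and $b_{i'}$. Hence $\widetilde\theta_i-\widetilde\theta_{i'}$ is a unit multiple of $\theta_i-\theta_{i'}$ and is invertible in $R'[1/u]$. Therefore $Q$ splits over $R'[1/u]$, and $\F$ is constant on $\Spec R'[1/u]$.

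This scheme is a connected Galois covering of $\Spec R[1/u]$, with the same group as $O'[1/u]$ over $O[1/u]$. Hence $\F$ is the pull-back of the sheaf $\M$ on $\Spec O[1/u]$ defined by the same representation. This proves the claim.

Let $R_y$ be the henselization at $w$ of the fiber $W_y$. Consider
\[
H^q(O[1/u],\M)\to H^q(R[1/u],\F)\to H^q(R_y[1/u],\F).
\]
The first arrow is an isomorphism by the smooth base change theorem. The composition is an isomorphism since $O\to R_y$ is one. Hence so is the second arrow. This means that the formation of $Rj_*\F$ commutes with restriction to the fibers $W_y$.

By the proper base change theorem, we obtain
\[
(R^q\pi_*\F)_y=H^q(\pi^{-1}(y),\F).
\]
The right hand side vanishes for $q\geqq2$, since $\pi^{-1}(y)$ is an affine curve.
\end{proof}

\section{Killing cohomology}

\begin{df}\label{dfkill}
A {\em covering} of a variety $X$ is a finite surjective morphism $X'\to X$ of varieties.

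Let $f\colon X\to S$ be a morphism and let $f'\colon X'\to S$ be the composition. We say that the covering {\em kills} $R^qf_*\Lambda$ if $R^qf_*\Lambda\to R^qf'_*\Lambda$ is $0$. For $S=\Spec k$, we say that it kills $H^q(X,\Lambda)$.
\end{df}

If $X'$ kills $R^qf_*\Lambda$, then so does every covering which factors through $X'$.

Suppose that $X$ is integral and that we are given finitely many coverings $U'_i\to U_i$ of dense open subsets. Choose a dominant component of each $U'_i$, and normalize $X$ in a compositum of their function fields. We obtain an integral normal covering of $X$ whose restriction to $U_i$ factors through $U'_i$ for every $i$. We call it a {\em compositum} of the $U'_i$.

\begin{lm}\label{lmStein}
{\rm 1.}
Let $g\colon A\to B$ be a dominant morphism of integral normal varieties with geometrically irreducible generic fiber. Then $\Lambda\to g_*\Lambda$ is an isomorphism.

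{\rm 2.}
Let $X\to S$ be a morphism of varieties with $X$ integral. One can effectively construct a covering $X'\to X$ and a factorization $X'\to S'\to S$, where $X'\to S'$ is as in {\rm 1} and $S'\to S$ is finite.
\end{lm}

\begin{proof}
1. Let $V\to B$ be \'etale with $V$ connected. The scheme $A\times_BV$ is normal. It has exactly one generic point, since $k(A)\otimes_{k(B)}k(V)$ is a field. Hence it is connected.

2. Let $Z$ be the closure of the image of $X$. By Lemma \ref{lmeff}.4, we find a reduced irreducible component of the geometric generic fiber of $X\to Z$, together with a model over a finite extension $K_1$ of $k(Z)$. Let $S'$ be the normalization of $Z$ in $K_1$, and let $X'$ be the normalization of $X$ in the function field of the model.
\end{proof}

\begin{lm}\label{lmR1}
Let $X$ be an integral variety, $Y$ an affine space and $(h,t)\colon X\to Y\times\A^1$ a finite surjection. One can effectively construct coverings $X_1\to X$ and $Y_1\to Y$ and a $Y$-morphism $X_1\to Y_1$ as in Lemma {\rm\ref{lmStein}.1}, such that $X_1$ kills $R^1h_*\Lambda$.
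\end{lm}

\begin{proof}
Let $K=k(Y)$ and let $C$ be the normalization of an irreducible component of $X\times_Y\Spec\overline K$. Apply Lemma \ref{lmcurve} over $\overline K$ to obtain $C'\to C$. Since $t\colon C'\to\A^1_{\overline K}$ is finite and surjective, there is a point $c\in C'(\overline K)$ with $t(c)=0$.

By Lemma \ref{lmeff}.4, we have a finite extension $K_1$ of $K$ and a model $C_1$ of $C'$ over $K_1$, with a finite morphism $C_1\to X_K$, such that $c\in C_1(K_1)$. Let $Y_1$ be the normalization of $Y$ in $K_1$, and let $X_1$ be the normalization of $X$ in $K_1(C_1)$. The generic fiber of $X_1\to Y_1$ is $C_1$.

The closure of $c$ in $X_1$ is contained in $\{t=0\}$ and hence is finite over $Y$. Being finite and birational over the normal variety $Y_1$, it defines a section $\sigma\colon Y_1\to X_1$.

Let $V\to Y$ be \'etale and let $E$ be a $\Lambda$-torsor on $X\times_YV$. We show that, \'etale locally on $V$, it becomes trivial on $X_1\times_YV$. Since $Y_1$ is finite over $Y$, we may assume that $\sigma^*E$ is trivial on $Y_1\times_YV$.

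The scheme $X_1\times_YV$ is normal and all its components dominate $Y_1$. Hence it suffices to show that $E$ is trivial on $C_1\otimes_{K_1}L$ for each generic point $\Spec L$ of $Y_1\times_YV$.

Embed $L$ in $\overline K$ over $K_1$. Over $\overline K$, the torsor comes from $C$ and is therefore trivial on $C'$. Since $C_1$ is geometrically connected, the torsor on $C_1\otimes_{K_1}L$ comes from $\Spec L$. It is trivial at the rational point $c$, and hence is trivial.
\end{proof}

\begin{pr}\label{prabs}
For a variety $X$, one can effectively construct a covering which kills $H^q(X,\Lambda)$ for every $q>0$.
\end{pr}

\begin{proof}
By treating the components of the normalization separately, we may assume that $X$ is integral and normal.

First, assume that $X$ is affine. We use induction on $n=\dim X$, the case $n=0$ being clear. Take $h\colon X\to Y$ as in Proposition \ref{prfib} and $X_1\to Y_1$ as in Lemma \ref{lmR1}. Let $h_1\colon X_1\to Y$ be the composition.

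Since $Rh_*\Lambda$ has no cohomology in degrees $>1$, the morphism
\[
Rh_*\Lambda\to\tau_{\geqq1}Rh_{1*}\Lambda
\]
is determined by its effect on $\cH^1$. Hence it is $0$, and $Rh_*\Lambda\to Rh_{1*}\Lambda$ factors through $h_{1*}\Lambda$. By Lemma \ref{lmStein}.1, we have $H^q(Y,h_{1*}\Lambda)=H^q(Y_1,\Lambda)$. Thus the image of $H^q(X,\Lambda)$ in $H^q(X_1,\Lambda)$ is contained in that of $H^q(Y_1,\Lambda)$.

By induction, we construct a covering $Y_2\to Y_1$ killing $H^q(Y_1,\Lambda)$ for $q>0$. Then $X_1\times_{Y_1}Y_2$ is the required covering. The construction consists of $n$ successive effective reductions followed by $n$ fiber products, and is therefore effective.

In general, let $X$ have $r$ affine charts. Their intersections $U_I$ are affine and connected. By taking a compositum, we construct an integral normal covering $X'$ whose restrictions kill $H^q(U_I,\Lambda)$ for all $I$ and all $q>0$.

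In the alternating \v Cech spectral sequence of the charts, we have $E_2^{p,0}=0$ for $p>0$. The map to the spectral sequence for $X'$ is $0$ on $E_2^{p,q}$ for $q>0$. Hence, in positive degrees, the pull-back raises the filtration on the cohomology by one step. Since the filtration has length at most $r$, it suffices to repeat this $r$ times, using the inverse images of the charts.
\end{proof}

\section{Killing higher direct images}

Let $f\colon X\to S$ be a morphism of varieties. We use the following two facts.
\begin{itemize}
\item We have $R^qf_*=0$ for $q>2\dim X$ \cite[X, Corollaire 4.3]{SGA4}.
\item The functors $R^qf_*$ preserve constructible sheaves \cite[Th\'eor\`eme 1.1]{TF}.
\end{itemize}
We also use the following well-known lemma.

\begin{lm}\label{lmghost}
Let $\K_0\to\cdots\to\K_N$ be morphisms in a derived category between complexes with cohomology in degrees $[1,N]$. If each morphism is $0$ on cohomology, then the composition is $0$.
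\end{lm}

\begin{proof}
The morphism $\tau_{\leqq q}\K_i\to\cH^q(\K_{i+1})[-q]$ is $0$. Hence $\tau_{\leqq q}\K_i\to\K_{i+1}$ factors through $\tau_{\leqq q-1}\K_{i+1}$. The composition therefore factors through $\tau_{\leqq0}\K_N=0$.
\end{proof}

\begin{thm}\label{thmkill}
For a morphism $f\colon X\to S$ of varieties, one can effectively construct a covering of $X$ which kills $R^qf_*\Lambda$ for every $q>0$.
\end{thm}

\begin{proof}
We may assume that $X$ is integral and normal. By taking a compositum, we may assume that $S$ is affine. The direct image by a finite morphism is exact and faithful. Hence, by Noether normalization, we may assume that $S=\A^d$.

We use induction on $d$, for all base fields at once. The case $d=0$ is Proposition \ref{prabs}.

First, we construct a covering which kills the stalks of $R^qf_*\Lambda$, for $q>0$, at all the non-closed points of $S$.

Let $t\colon S\to\A^1$ be one of the coordinates and put $K=k(t)$. We write $X_K\to S_K=\A^{d-1}_K$ for the generic fiber over $\A^1$. If $X_K$ is empty, then $R^qf_*\Lambda$ vanishes on $S_K$. Otherwise, by the induction hypothesis over $\overline K$ and by Lemma \ref{lmeff}.4, we obtain a finite extension $K_1$ of $K$ and a finite surjection $W\to X_{K_1}$ which kills the higher direct images after extension to $\overline K$.

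Direct images commute with algebraic extensions of the base field. Hence the same holds over $K_1$. By adjunction for the finite morphism $S_{K_1}\to S_K$, the finite surjection $W\to X_K$ kills the higher direct images on $S_K$. The normalization of $X$ in the function field of a dominant component of $W$ therefore kills the restriction of $R^qf_*\Lambda$ to $S_K$.

At each non-closed point of $S$, some coordinate is transcendental over $k$. Thus a compositum of these $d$ coverings has the required property.

Let $N=2\dim X+1$. By repeating the construction, we obtain integral normal coverings
\[
X_N\to\cdots\to X_0=X.
\]
Let $f_i\colon X_i\to S$ be the composition and put $\K_i=\tau_{\geqq1}Rf_{i*}\Lambda$. After enlarging $X_N$, we may assume by Lemma \ref{lmStein}.2 that $f_N$ has a factorization $X_N\to S'\to S$ as there.

The image of $\cH^q(\K_i)\to\cH^q(\K_{i+1})$ is constructible and vanishes at the non-closed points. Hence all these images are supported on a finite subset $\Sigma\subset S$. We do not compute $\Sigma$.

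By Proposition \ref{prabs}, we construct a covering $S''\to S'$ killing the cohomology in positive degrees. Put $X_{N+1}=X_N\times_{S'}S''$. By Proposition \ref{prabs} again, we construct a covering $X_{N+2}\to X_{N+1}$ killing the cohomology in positive degrees. We show that $X_{N+2}$ is the required covering.

It suffices to consider a germ $\alpha\in(R^qf_*\Lambda)_s$ with $s\in\Sigma$ and $q>0$. By Lemma \ref{lmghost}, the morphism $\K_0\to\K_N$ is $0$ on the complement of $\Sigma$. Hence it factors through $R\underline\Gamma_\Sigma\K_N$. This complex has finite support, so its cohomology on $S$ is the direct sum of its stalks. Thus the image of $\alpha$ in $\cH^q(\K_N)_s$ is the germ of a class $\beta\in H^q(S,\K_N)$.

The obstruction to lifting $\beta$ to $H^q(X_N,\Lambda)$ lies in
\[
H^{q+1}(S,f_{N*}\Lambda)=H^{q+1}(S',\Lambda).
\]
The map from this group to $H^{q+1}(S,f_{N+1*}\Lambda)$ factors through $H^{q+1}(S'',\Lambda)$ and is therefore $0$. Hence the image of $\beta$ in $H^q(S,\K_{N+1})$ comes from $H^q(X_{N+1},\Lambda)$. It vanishes on $X_{N+2}$, and so does $\alpha$.

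It remains to bound the number of steps uniformly in $d$. Let $n=\dim X$ and let $r$ be the number of affine charts of $X$. Neither number increases during the construction, because coverings and base changes are given the inverse images of the charts.

Let $c_d(s)$ bound the number of steps, and the size of the output, for inputs of size at most $s$ with these bounds $n$ and $r$. The recursive calls within one of the $N$ rounds are independent of each other. Hence there is an increasing primitive recursive function $E$, independent of $n$, $r$ and $d$, such that we may take
\[
c_0=E,\qquad c_d=E\circ(E\circ c_{d-1}\circ E)^{\circ(2n+1)}.
\]
Thus $c_d$ is the $\rho_d$-th iterate of $E$, where $\rho_0=1$ and $\rho_d=1+(2n+1)(\rho_{d-1}+2)$. This is a primitive recursive function of $(s,n,d)$.
\end{proof}

\section{Explicit sheaves}

For a finite morphism $a\colon A\to X$ of varieties, we write $[A]=a_*\Lambda$. The stalk $[A]_x$ is the module of $\Lambda$-valued functions on the finite set $A_x$.

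An $X$-morphism $\sigma\colon B\to A$ induces $\sigma^*\colon[A]\to[B]$. We say that a morphism $[A]\to[B]$ is {\em elementary} if, on each connected component of $B$, it is given as a linear combination of such pull-backs.

Let $\F\subset[A]$ be a subsheaf and let $v\in\Lambda^r$. Consider the set of $(x,a_1,\ldots,a_r)$ such that the $a_i$ enumerate $A_x$ without repetition and the function $a_i\mapsto v_i$ belongs to $\F_x$. This set is constructible. Indeed, on a locally closed set of enumerations, the pull-back of $[A]$ is the constant sheaf $\Lambda^r$, and the locus where the section $v$ belongs to a subsheaf is open.

\begin{df}\label{dfexp}
An {\em explicit sheaf} on $X$ is a subsheaf $\F\subset[A]$, given by a finite morphism $A\to X$ and by equations and inequations for the constructible sets above. Here $r$ runs up to a bound for the cardinalities of the fibers.

A morphism from $\F\subset[A]$ to $\G\subset[B]$ is given by its graph, an explicit subsheaf of $[A\amalg B]$. An {\em explicit complex} is a bounded complex of explicit sheaves.
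\end{df}

Every constructible sheaf embeds in some $[A]$ by \cite[IX, Proposition 2.14]{SGA4}, and hence is isomorphic to an explicit sheaf.

If $A'\to A$ is a covering, then $[A]\subset[A']$, and $\F\subset[A]$ is an explicit subsheaf of $[A']$. We call this {\em enlarging} $A$.

Any operation described on the stalks by a first order formula is effective, by elimination of quantifiers. This applies to direct sums, kernels, images, compositions and linear combinations of morphisms, and pull-backs. If $m$ is prime, it also applies to the tensor product $\F\otimes\G\subset[A\times_XB]$.

The extension by zero for an open immersion $X\to\overline X$ is effective as well. We enlarge $A$ to be normal, extend it to a finite scheme over $\overline X$ by normalization, and declare the new stalks to be $0$.

Let $\F\subset[A]$ and let $B$ be an integral normal variety finite over $X$. We say that $B$ {\em splits} $\F$ if there are $X$-morphisms $\sigma_1,\ldots,\sigma_r\colon B\to A$, a dense open subset $U\subset B$ and a submodule $V\subset\Lambda^r$ with the following property. For every $b\in U$ with image $x\in X$, the $\sigma_i(b)$ enumerate $A_x$ and identify $\F_x$ with $V$. The pull-back of $\F$ to $U$ is then the constant sheaf $V$.

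\begin{lm}\label{lmpres}
Let $\F\subset[A]$ be an explicit sheaf on $X$.

{\rm 1.}
Let $Z$ be an integral variety finite over $X$. One can effectively construct a covering $B\to Z$ which splits $\F$, together with $(\sigma_i)$, $U$ and $V$.

{\rm 2.}
One can effectively construct an elementary morphism $[A]\to[A_1]$ with kernel $\F$.

{\rm 3.}
Cokernels of morphisms of explicit sheaves are effective.
\end{lm}

\begin{proof}
1. Take a finite extension of $k(Z)$ over which all the geometric points of the generic fiber of $A\times_XZ\to Z$ are rational. Let $B$ be the normalization of $Z$ in this extension. These points extend to morphisms $\sigma_i\colon B\to A$, since $A$ is finite over $X$ and $B$ is normal.

The $\sigma_i$ enumerate the fibers over a dense open subset. This subset is partitioned into finitely many constructible sets according to the submodule of $\Lambda^r$ defined by $\F$. We take $U$ inside the dense one.

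2. Let $Z$ be an irreducible closed subset of $X$ and take $B$ as in 1. Every finite $\Lambda$-module embeds in a free one. Hence $V$ is the common kernel of finitely many linear forms $\lambda=(\lambda_i)$ on $\Lambda^r$. Each of them defines an elementary morphism
\[
\sum_i\lambda_i\sigma_i^*\colon[A]\to[B].
\]
Its restriction to $\F$ is adjoint to a morphism $\F|_B\to\Lambda_B$ which is $0$ on $U$. Since $U$ is dense, this morphism is $0$.

At the points in the image of $U$, the common kernel of these morphisms equals $\F_x$. This image contains a dense open subset of $Z$.

We apply this to the irreducible components of $X$, then to those of the remaining closed subset, and so on. After at most $\dim X+1$ rounds, the direct sum of the morphisms obtained has kernel $\F$.

3. Let $\F'\subset\F\subset[A]$ be the image of the morphism. If $u$ is an elementary morphism with kernel $\F'$, then $\F/\F'=u(\F)$.
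\end{proof}

\begin{lm}\label{lmunder}
{\rm 1.}
For a morphism $f\colon X\to S$ of varieties, the functor $f_*$ is effective on explicit sheaves and their morphisms.

{\rm 2.}
If $m$ is prime, the same holds for the bifunctor $\Hom$.
\end{lm}

\begin{proof}
1. Let $\F\subset[A]$. We apply Lemma \ref{lmStein}.2 to each irreducible component of $A$. After enlarging $A$, we obtain a factorization $A\to B\to S$, with $B$ normal and finite over $S$, such that $f_*[A]=[B]$.

By Lemma \ref{lmpres}.2, write $\F$ as the kernel of an elementary morphism $u\colon[A]\to[A_1]$. Enlarge $A_1$ in the same way, so that $f_*[A_1]=[B_1]$. Since $f_*$ is left exact, it suffices to compute $f_*u$.

By linearity, we may assume that $A_1$ is connected and that $u=\sigma^*$ for some $\sigma\colon A_1\to A$. Let $W$ be the closure of the image of $A_1$ in $B_1\times_SB$. It is integral and finite over $B_1$. Its function field lies in $k(A_1)$, in which $k(B_1)$ is separably closed. Since $B_1$ is normal, $W\to B_1$ is a universal homeomorphism. The morphism $f_*u$ is the pull-back $[B]\to[W]=[B_1]$, which is explicit.

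For a morphism of sheaves, we apply this construction to its graph, using the enlargements chosen for the source and the target.

2. Let $\M\subset[A]$ and let $B$ split $\M$, with data $(\sigma_i)$, $U$ and $V$. Since $B$ is normal, $\Lambda_B$ is the direct image of $\Lambda_U$. By adjunction, we obtain
\[
\Hom(\M,[B])=[B]\otimes V^\vee.
\]
This sheaf is a quotient of $\Hom([A],[B])=\bigoplus_i[B]\cdot\sigma_i^*$. A morphism between two sheaves split by $B$ acts through the transpose of the map induced on the spaces $V$.

Let $\tau\colon B_1\to B$ be an $X$-morphism, where $B_1$ also splits $\M$. The morphism induced by $\tau^*$ sends $t\cdot\sigma_i^*$ to $\tau^*t\cdot(\sigma_i\tau)^*$. Each $\sigma_i\tau$ is one of the morphisms in the splitting data for $B_1$. Thus $\Hom(\M,-)$ is computed on elementary morphisms.

Write an explicit sheaf $\G$ as the kernel of an elementary morphism $[B]\to[B_1]$. By enlarging first $B$ and then $B_1$, we may assume that all their components split $\M$. Then $\Hom(\M,\G)$ is the kernel of an explicit morphism. Morphisms in the second variable are treated by their graphs, as in 1.
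\end{proof}

\begin{pr}\label{prefface}
Let $\G$ be an explicit sheaf on $X$.

{\rm 1.}
Let $f\colon X\to S$ be a morphism of varieties. One can effectively construct an injection $\G\to\G'$ inducing $0$ on $R^qf_*$ for every $q>0$.

{\rm 2.}
Assume that $m$ is prime and let $\M$ be an explicit sheaf. One can effectively construct an injection $\G\to\G'$ inducing $0$ on $\Ext^q(\M,-)$ for every $q>0$.
\end{pr}

\begin{proof}
Let $\G\subset[B]$. In both cases, we take $\G'=[B']$ for a covering $B'\to B$.

1. It suffices to apply Theorem \ref{thmkill} to $B\to S$.

2. By enlarging $B$ and treating its components separately, we may assume that $B$ splits $\M$. By adjunction for the finite morphism $B\to X$, we may further assume that $X=B$. Then $\M$ is the constant sheaf $V$ on a dense open subset $U\subset B$.

Let $N=2\dim B+1$. For an integral normal covering $B_i\to B$, let $U_i$ be the inverse image of $U$, and let $\cL_i$ be the derived direct image of $\Lambda$ by $U_i\to B$. We have
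\[
\cH^0(\cL_i)=[B_i],\qquad R\Hom(\M,\cL_i)=\cL_i\otimes V^\vee.
\]
By applying Theorem \ref{thmkill} to $U_i\to B$ and normalizing, we construct successively $B_{N+1}\to\cdots\to B_0=B$ such that $\cL_i\to\cL_{i+1}$ is $0$ on $\cH^q$ for $q>0$.

By Lemma \ref{lmghost}, the morphism $\cL_1\to\tau_{\geqq1}\cL_{N+1}$ is $0$. Hence $\cL_1\to\cL_{N+1}$ factors through $[B_{N+1}]$. The composition
\[
[B]\to\cL_0\to\cL_1\to[B_{N+1}]
\]
is the canonical injection, as one sees on $\cH^0$. Its middle arrow induces $0$ on $\Ext^q(\M,-)$ for $q>0$. Thus we may take $B'=B_{N+1}$.
\end{proof}

\section{Derived functors}

Proposition \ref{prefface} does not provide acyclic sheaves, so we cannot simply take an acyclic resolution. The following construction is a substitute. We will apply it to $T^\bullet=f_*$ and to $T^\bullet=\Hom(\M,-)$ for an explicit complex $\M$.

\begin{pr}\label{prder}
Let $T^\bullet$ be a bounded complex of left exact functors from sheaves on $X$ to sheaves on $S$. Put $T=\bigoplus_iT^i$ and let $N\geqq1$ be a given integer. Assume the following conditions:

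{\rm (1)}
The $T^i$ and the differentials of $T^\bullet$ are effective on explicit sheaves and their morphisms.

{\rm (2)}
$R^qT=0$ for $q>N$.

{\rm (3)}
For an explicit sheaf $\G$, one can effectively construct an injection $\G\to\G'$ inducing $0$ on $R^qT$ for every $q>0$.

Then, for an explicit complex $\F$, one can effectively construct a quasi-isomorphism $\F\to\G$ and a morphism $\K\to T^\bullet(\G)$ of explicit complexes such that the induced morphism $\K\to RT^\bullet(\F)$ is an isomorphism.
\end{pr}

\begin{proof}
First, let $\G$ be an explicit complex in degrees $[a,b]$. Take an injection $\G^j\to{\mathcal I}$ as in (3). Replace $\G^j$ by ${\mathcal I}$ and $\G^{j+1}$ by the push-out ${\mathcal I}\amalg_{\G^j}\G^{j+1}$. This defines a termwise injective quasi-isomorphism.

By doing this for $j=a,\ldots,b$ in turn, we obtain a termwise injective quasi-isomorphism $\G\to\G'$, with $\G'$ in degrees $[a,b+1]$, which induces $0$ on $R^qT(\G^j)$ for all $j$ and all $q>0$.

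Let ${\mathcal Q}(\G)$ be the cone of $T^\bullet(\G)\to RT^\bullet(\G)$, formed using compatible Cartan--Eilenberg resolutions. There is a spectral sequence
\[
E_1^{p,q}=\bigoplus_{i+j=p}R^qT^i(\G^j)\quad(1\leqq q\leqq N)
\quad\Longrightarrow\quad\cH^{p+q}{\mathcal Q}(\G),
\]
whose other terms are $0$. The morphism $\G\to\G'$ induces $0$ on $E_1$. In each degree, the filtration on the abutment has length at most $N$. Hence a composition of $N$ such morphisms induces $0$ on the cohomology of ${\mathcal Q}$.

We can therefore construct quasi-isomorphisms
\begin{equation}\label{eqG}
\F=\G_0\to\G_1\to\G_2\to\cdots
\end{equation}
such that each ${\mathcal Q}(\G_i)\to{\mathcal Q}(\G_{i+1})$ is $0$ on cohomology. Put $\cC_i=T^\bullet(\G_i)$ and $\cR=RT^\bullet(\F)$. For $i\geqq1$ and every $q$, the long exact sequences show the following.

\smallskip
$(*)$ The map $\cH^q(\cC_i)\to\cH^q(\cR)$ is surjective. Its kernel equals that of $\cH^q(\cC_i)\to\cH^q(\cC_{i+1})$.
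\smallskip

It remains to remove these kernels from the complex. We write $\tau_{\geqq q}\cC$ for the quotient complex
\[
\cC^q/d\cC^{q-1}\to\cC^{q+1}\to\cdots.
\]
By (2), we know in advance integers $q_0\leqq q_1$ such that all the $\cC_i$ are in degrees $\geqq q_0$ and $\tau_{\geqq q_1}\cR=0$.

By descending induction on $q$, we construct an explicit complex $\K_q$ in degrees $\geqq q$ and a morphism of complexes
\[
\K_q\to\tau_{\geqq q}\cC_{q_1-q+1}
\]
inducing an isomorphism $\K_q\to\tau_{\geqq q}\cR$. We start with $\K_{q_1}=0$.

Suppose that $\K_{q+1}$ is constructed and put $i=q_1-q$. Form the fiber product of complexes
\[
{\mathcal P}=\K_{q+1}\times_{\tau_{\geqq q+1}\cC_i}\tau_{\geqq q}\cC_i.
\]
The morphism $\tau_{\geqq q}\cC_i\to\tau_{\geqq q+1}\cC_i$ is surjective, and its kernel is quasi-isomorphic to $\cH^q(\cC_i)[-q]$. Hence $\cH^q({\mathcal P})=\cH^q(\cC_i)$, and ${\mathcal P}\to\K_{q+1}$ is an isomorphism on cohomology in degrees $>q$.

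Let ${\mathcal J}\subset\cH^q({\mathcal P})\subset{\mathcal P}^q$ be the kernel in $(*)$ and put $\K_q={\mathcal P}/{\mathcal J}[-q]$. The morphism of complexes ${\mathcal P}\to\tau_{\geqq q}\cC_{i+1}$ vanishes on ${\mathcal J}$ and thus factors through $\K_q$. The induced morphism $\K_q\to\tau_{\geqq q}\cR$ is an isomorphism, by $(*)$ in degree $q$ and by the induction hypothesis in higher degrees.

Finally, take $\K=\K_{q_0}$ and $\G=\G_{q_1-q_0+1}$. All the loops have lengths bounded in advance, and the construction is therefore effective.
\end{proof}

\section{The six operations are primitive recursive}

We say that an operation on derived categories is effective if an explicit complex representing its value can be constructed effectively from the morphism and the explicit complexes to which it is applied.

\begin{thm}\label{thmsix}
Let $f\colon X\to S$ be a morphism of varieties over an algebraically closed field $k$, and let $\Lambda={\mathbf Z}/m{\mathbf Z}$ with $m$ invertible in $k$.

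{\rm 1.}
The operations $f^*$ and $Rf_*$ are effective.

{\rm 2.}
If $m$ is prime, then $\otimes$ and $R\Hom$ are effective.

{\rm 3.}
Assume that $X$ is given with an immersion in a projective space. Then $Rf_!$ is effective. If $m$ is prime, then $Rf^!$ is effective.
\end{thm}

\begin{proof}
The exact functors $f^*$ and $\otimes$ were treated after Definition \ref{dfexp}.

1. We apply Proposition \ref{prder} to $f_*$, with $N=2\dim X+1$. Conditions (1) and (3) hold by Lemma \ref{lmunder}.1 and Proposition \ref{prefface}.1.

2. Let $\M$ be an explicit complex. We apply Proposition \ref{prder} to $\Hom(\M,-)$. Condition (1) holds by Lemma \ref{lmunder}.2. Condition (3) holds by Proposition \ref{prefface}.2, applied to $\bigoplus_i\M^i$.

To verify (2), recall that a constructible sheaf is a successive extension of sheaves $\iota_!\cL$, where $\iota$ is an immersion and $\cL$ is locally constant of finite rank. We have
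\[
R\Hom(\iota_!\cL,\G)=R\iota_*(\cL^\vee\otimes R\iota^!\G).
\]
By the localization triangle, $R\iota^!\G$ has no cohomology in degrees $>2\dim X+1$. Hence we may take $N=4\dim X+1$.

3. We regard $X$ as a locally closed subvariety of ${\mathbf P}^r\times S$. Let $j\colon X\to\overline X$ be the open immersion into its closure and $\overline f\colon\overline X\to S$ the projection. Then $Rf_!=R\overline f_*\circ j_!$ is effective by 1.

Let $i\colon X\to W$ be a closed immersion into an open subset of ${\mathbf P}^r\times S$, and let $g\colon W\to S$ be the projection. By choosing a primitive $m$-th root of unity, we trivialize the Tate twist. Then
\[
Rf^!\G=i^*R\Hom(i_*\Lambda,g^*\G)[2r],
\]
and the assertion follows from 2.
\end{proof}

\begin{cor}\label{corH}
Let $X$ be a variety.

{\rm 1.}
For an explicit complex $\F$, the groups $H^q(X,\F)$ are computed effectively. So are the maps $H^q(X,\F)\to H^q(X',\F')$ induced by a morphism $g\colon X'\to X$ and a morphism $g^*\F\to\F'$ of explicit complexes.

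{\rm 2.}
Assume that $m$ is prime and that $X$ is integral. Let $\cL$ be a locally constant explicit sheaf on a smooth dense open subset $U\subset X$. Then the intersection complex $IC(X,\cL)$ and its cohomology are computed effectively.
\end{cor}

\begin{proof}
1. Take the sequence (\ref{eqG}) for $T^\bullet=\Gamma(X,-)$. By $(*)$, the group $H^q(X,\F)$ is the quotient of $H^q(\Gamma(X,\G_1))$ by the kernel of the map to $H^q(\Gamma(X,\G_2))$.

Since $\F\to\G_1$ is a termwise injective quasi-isomorphism, we may replace $\F'$ by the push-out $g^*\G_1\amalg_{g^*\F}\F'$. We then construct the sequence $(\G'_i)$ on $X'$ and obtain a morphism of complexes $g^*\G_1\to\G'_1$. It induces the required map.

The global sections of an explicit sheaf $\G\subset[A]$ are the locally constant functions on $A$ whose germs all belong to $\G$. Hence they can be listed and pulled back effectively.

2. Let $n=\dim X$. We start with $U_n=U$ and $\K_n=\cL[n]$.

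Suppose that $\K_{d+1}$ is constructed on an open subset $U_{d+1}$ whose complement $Z$ has dimension at most $d$. Compute $Rj_*\K_{d+1}$ for $j\colon U_{d+1}\to X$.

A constructible sheaf which becomes constant on a covering is locally constant. Hence, by Lemma \ref{lmpres}.1, we find a smooth open subset $Z'\subset Z$, possibly empty and purely of dimension $d$, on which the cohomology sheaves of $Rj_*\K_{d+1}$ are locally constant and whose complement in $Z$ has dimension less than $d$. Put
\[
U_d=U_{d+1}\cup Z',\qquad
\K_d=\tau_{\leqq-d-1}(Rj_*\K_{d+1})|_{U_d}.
\]
Then $U_0=X$, and $\K_0$ is $IC(X,\cL)$ by Deligne's formula \cite[2.1.11, 2.2.4]{BBD}. Its cohomology is computed by 1.
\end{proof}

\end{document}
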